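# Genuine realisations of the Weinberg operator at any loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classification of three-loop neutrino mass diagrams rests on the unproved assumption that a diagram with incompressible loops is genuine. We prove this at every loop order. For each such diagram we construct a model of colourless singlets and doublets, with no imposed symmetry, in which the diagram is non-zero and lepton number is conserved at all lower orders. Conversely, a model based on a compressible diagram always acquires a lower order neutrino mass once copies of its fields are added. We also construct genuine models for every loop order $\ell\ge1$ and every operator dimension $d=5+2n$.

## 1. Introduction

With Standard Model (SM) fields, Majorana neutrino masses come from the operators [1, 2]

$$\mathcal O_{5+2n}=(L\cdot H)(L\cdot H)(H^\dagger H)^n , \tag{1}$$

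where $n=0$ is the Weinberg operator. Generating them through loops lowers the scale of new physics, see [3] for a review. A diagram is called *genuine* if, for some field content, it gives the leading neutrino mass without any symmetry beyond the SM gauge group.

Genuine diagrams have been catalogued one order at a time. For $d=5$ there are lists at tree level [4], one loop [5], two loops [6] and three loops [7, 8]. For $d=7$ they reach one loop [9, 10], and for $d=9,11,13$ they cover the tree level [11]. Farzan, Pascoli and Schmidt studied, up to three loops, when an imposed $Z_N$ or $U(1)$ removes the lower orders [12]. A four-loop model with an extra $U(1)$ is given in [13].

The three-loop classification of Cepedello, Fonseca and Hirsch [7], presented in updated form in Chapter 4 of Cepedello's thesis [8], relies on the implication

$$\text{incompressible loops}\;\Longrightarrow\;\text{genuine diagram}. \tag{2}$$

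Those authors assign a generic hypercharge to each loop, and observe that the surviving interactions are products of the vertices of the diagram and their conjugates. They state that their argument is not a proof. Indeed, a competing diagram may use any allowed interaction any number of times, together with SM propagators and vertices, and nothing in the argument bounds its number of loops. One also has to choose $SU(2)_L$ representations and show that the amplitude does not vanish.

Here we prove (2) at all loop orders, together with a converse. We take the idea of generic hypercharges from [7]. The main new step is a dimension count: a diagram with fewer loops must omit all the fields of some cycle of the original one, and lepton number can then be defined so that it is violated only on that cycle.

The plan of the paper is the following. Section 2 gives the definitions and states the classification. Section 3 builds the models and proves (2), and section 4 proves the converse. In section 5 we turn to $d>5$. Section 6 contains examples. The loop integrals are treated in the appendix.

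## 2. Genuine diagrams and incompressible loops

### 2.1 Definitions and classification

A *model* is the SM plus finitely many scalars and fermions, with the most general renormalisable gauge invariant Lagrangian. We work order by order in perturbation theory and treat Higgs VEV insertions as external legs. An operator is *generated* if its coefficient is not identically zero as a function of the parameters. A *replica* of a matter field is an additional massive complex scalar or Dirac fermion with the same spin and gauge quantum numbers.

A *diagram* $G$ is a connected graph with scalar and fermion lines, $\ell$ loops and incoming legs $L,L,H,H$. Its vertices are Yukawa, cubic scalar or quartic scalar vertices. Once representations and invariant tensors are assigned, contracting all gauge indices gives $\gamma_G\,(L\cdot H)(L\cdot H)$, because $\mathbf 2\otimes\mathbf 2\otimes{\rm Sym}^2\mathbf 2$ contains a single singlet. We call the number $\gamma_G$ the *gauge factor*. The diagram can contribute to $\mathcal O_5$ only if $\gamma_G\neq0$.

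For a set $S$ of vertices, let $\partial S$ be the set of internal lines with exactly one end in $S$. Let $a(S)$ and $b(S)$ be the numbers of external lepton and Higgs legs attached to $S$. The *legs* of $S$ are these external legs together with $\partial S$. An even number of them are fermions. Define

$$\Delta(S)=\#\{\text{scalar legs of }S\}+\tfrac32\,\#\{\text{fermion legs of }S\}.$$

A diagram with $\ell\ge1$ is *compressible* if some connected $S$ contains a cycle and has $\Delta(S)\le4$. Otherwise it is *incompressible*. This excludes tadpoles, self-energies, three-point loops and four-scalar loops. At three loops the incompressible diagrams are therefore the 228 "normal genuine" diagrams enumerated in [7].

**Theorem 1.** *Let $G$ be a diagram with $\ell\geq1$ loops.*

*(a) If $G$ is incompressible, there is a model in which $G$ generates $\mathcal O_5$ with a finite coefficient, while every lepton number violating amplitude between SM particles vanishes below $\ell$ loops. The new fields are colourless singlets and doublets with integer electric charges. The same conclusions hold after adding any replicas.*

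*(b) If $G$ is compressible and contributes to $\mathcal O_5$ in some model, with arbitrary representations, then adding finitely many replicas gives a model which generates $\mathcal O_5$ below $\ell$ loops.*

Thus a diagram is incompressible if and only if it has a model that stays genuine under the addition of replicas. Part (a) excludes all the operators (1) below $\ell$ loops, whatever their dimension.

### 2.2 Cuts and flows

An incompressible diagram has no bridge, that is, no line whose removal disconnects it. To see this, cut a bridge. If one side has at most one external leg, it has at most two legs in total. It then contains a cycle, since a tree has at least three legs, and it has $\Delta\le3$. Otherwise both sides have three legs and $\Delta\le4$, and one of them contains a cycle. Hence

$$|\partial S|\ge2\qquad\text{for every non-empty proper } S. \tag{3}$$

In particular the leptons enter at two different vertices $u_1,u_2$, each with one internal fermion line and one internal scalar line.

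Orient the internal lines arbitrarily. For a function $\theta$ on the vertices put $(\delta\theta)_e=\theta(\text{head of }e)-\theta(\text{tail of }e)$, and write $\delta S$ when $\theta$ is the indicator of $S$. A *circulation* is a real vector $z$ on the lines with $z\cdot\delta\{v\}=0$ at every vertex $v$. We use four standard facts about connected graphs [14].

* The circulations of a graph with $\ell$ loops form a space of dimension $\ell$. The fundamental cycles $C_1,\dots,C_\ell$ of a spanning tree are a basis with entries $0,\pm1$.
* The support of a non-zero circulation contains a cycle.
* An integer vector orthogonal to all circulations equals $\delta\theta$ for an integer-valued $\theta$.
* Two vertices that cannot be separated by deleting one line are joined by two paths with no common line (Menger's theorem).

Finally, a connected Feynman graph with $k$ loops and $N$ external legs obeys

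$$W\equiv\sum_v(\text{valence of }v-2)=2k-2+N. \tag{4}$$

## 3. Generating models

Throughout this section $G$ is incompressible.

### 3.1 Quantum numbers

Each line $e$ receives its own massive colourless field $X_e$, which is a complex scalar or a Dirac fermion. A vertex contains $X_e$ if $e$ enters it and the conjugate field if $e$ leaves it. We call these fields and their replicas *exotic*.

Join the two Higgs legs to an auxiliary source and the two lepton legs to an auxiliary sink. By (3), no single line separates the source from the sink. So there are two paths $P_1,P_2$ with no common line, which pair the Higgs legs with the lepton legs.

We make the lines of these paths doublets and all other lines singlets. At each vertex we contract consecutive doublets of the same path. No contraction involves two identical fields, since the two Higgs legs belong to different paths. The gauge factor is $\gamma_G=\pm1$.

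Let $p_e\in\{0,\pm1\}$ be the sum of the unit flows along $P_1$ and $P_2$, directed towards the leptons. We choose the hypercharges

$$y=\tfrac12\,p+c,\qquad c=3c_0,\qquad c_0=\sum_{j=1}^{\ell}5^{\,j-1}C_j . \tag{5}$$

Then

$$y\cdot\delta S=\tfrac12\,[a(S)-b(S)], \tag{6}$$

so every vertex of $G$ conserves hypercharge. Doublets have half-integer and singlets integer hypercharge, so all electric charges are integers.

The remaining fields are called *ordinary*. We allow for:

* the SM gauge bosons;
* any number of Higgs doublets with $Y=1/2$;
* any number of quarks with SM hypercharges;
* any number of *leptons*, meaning colourless fermions with lepton number $1$ and $Y=-1/2$ or $Y=-1$.

Ordinary fermions may be chiral or vector-like. Sections 3.2 and 3.3 use only hypercharge and dimension counting, so they hold for any isospins of the leptons and exotic fields.

### 3.2 Unavoidable interactions

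In any term $O$ of the Lagrangian the matter fields have total dimension at most four and include zero or two fermions. Terms with only ordinary fields conserve lepton number. Indeed, a fermion pair with lepton number $\pm2$ has $|Y|\ge1$, and a lepton–quark pair has $Y\notin\frac12\mathbb Z$, so one Higgs field can balance neither.

The *content* of $O$ is the integer vector $x$ whose entry $x_e$ counts the fields with the charges of $X_e$, minus those with the charges of its conjugate. Replicas are counted with the field they copy. Clearly $\|x\|\equiv\sum_e|x_e|\le4$.

**Lemma 1.** *The content of every term is orthogonal to all circulations of $G$.*

*Proof.* Suppose that some $x\cdot C_j$ is non-zero, and let $J$ be the largest such index. Since $|x\cdot C_j|\le4$,

$$|x\cdot c_0|\ge5^{J-1}-4\sum_{j<J}5^{\,j-1}=1,$$

so $|x\cdot c|\ge3$. Let $O$ contain $s\ge1$ exotic fields. If all its matter fields are scalars, hypercharge conservation gives $|x\cdot c|\le s/2+(4-s)/2=2$. Otherwise it has at most three matter fields, and ordinary fields have $|Y|\le1$, so $|x\cdot c|\le s/2+(3-s)\le5/2$. Both cases are contradictions. ∎

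**Lemma 2.** *Up to Hermitian conjugation, a term $O$ containing exotic fields is of one of two types.*

*(i) It contains no ordinary fermion, and $x=\sum_t\pm\,\delta S_t$ with at most two terms. Each $S_t$ has $a(S_t)=0$ and contains no cycle, and $x_e\ne0$ for all $e\in\partial S_t$.*

*(ii) It consists of a lepton with $Y=-1/2$ and two exotic fields, with $x=\delta\{u_1\}$ or $x=\delta\{u_2\}$.*

*Proof.* If $x=0$, the exotic fields come in conjugate pairs. Ordinary fermions would then also come in a pair and raise the dimension to at least five. So $O$ is of type (i), with an empty sum.

Let $x\ne0$. By Lemma 1, $x=\delta\theta$ for an integer function $\theta$ with minimum zero. The sets $S_t=\{v:\theta(v)\ge t\}$, for $1\le t\le\max\theta$, are non-empty, proper and nested. Therefore

$$x=\sum_t\delta S_t,\qquad |x_e|=\sum_t|(\delta S_t)_e| .$$

The second identity shows that $x_e\neq0$ on each $\partial S_t$. With (3), it also shows that $\|x\|\ge2$ and that there are at most two sets.

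Replacing a set by its complement only changes the sign of $\delta S$. Moreover, any set with $\Delta(S)\le4$ contains no cycle, since each of its connected components has $\Delta\le4$. There are three cases.

*Two sets.* Then $O$ is a product of four exotic scalars, and each $\partial S_t$ consists of two scalar lines. Hence $a(S_t)$ is even. Taking complements where necessary, $a(S_t)=0$ and $\Delta(S_t)=2+b(S_t)\le4$. This is type (i).

*One set, and no ordinary fermion.* The number of fermion lines in $\partial S$ is even, so we may again take $a(S)=0$. By (6) the exotic fields carry hypercharge $\pm b(S)/2$, so $O$ contains at least $b(S)$ Higgs fields. Thus $\Delta(S)\le\dim O\le4$. This is type (i).

*One set, and an ordinary fermion.* As there are at least two exotic fields, $O$ consists of this fermion, one exotic fermion and one exotic scalar. So $a(S)=1$, and by (6) the ordinary fermion has $Y=[b(S)-1]/2$. No ordinary fermion has $Y=0$, hence $b(S)$ is $0$ or $2$. Passing to $O^\dagger$ and the complement if necessary, $b(S)=0$, and the fermion is a lepton with $Y=-1/2$. Now $\Delta(S)=4$, so $S$ is a forest with three legs, that is, a single vertex. This is type (ii). ∎

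### 3.3 Absence of lower orders

**Lemma 3.** *Every connected Feynman graph $D$ with ordinary external legs and $k<\ell$ loops conserves lepton number.*

*Proof.* Given a circulation $z$ of $G$, assign the charge $z_e$ to $X_e$ and its replicas, and zero to the ordinary fields. By Lemma 1 every vertex of $D$ conserves this charge. The external legs are neutral, so the charges of the propagators form a circulation of $D$.

This defines a linear map from a space of dimension $\ell$ to one of dimension $k<\ell$. Choose $z\ne0$ in its kernel. Then $z_e=0$ whenever $X_e$ or one of its replicas appears in $D$. The support of $z$ contains a cycle $C$ of $G$, and no field of this cycle appears in $D$.

Pick a vertex $w$ of $C$. Let $\lambda$ be the sum of two unit flows, along a path from $u_1$ to $w$ and a path from $u_2$ to $w$. Give $X_e$ and its replicas lepton number $\lambda_e$. For every $S$,

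$$\lambda\cdot\delta S+a(S)=\begin{cases}2,& w\in S,\\ 0,& w\notin S.\end{cases} \tag{7}$$

Consider a vertex of $D$ with exotic fields, and let $S$ be one of the sets associated with it by Lemma 2, with $S=\{u_i\}$ for type (ii). The fields of $\partial S$ appear in $D$, so $C$ does not cross $\partial S$. Nor can $C$ lie inside $S$, which contains no cycle. Hence $w\notin S$.

By (7), $\lambda\cdot x=0$ for type (i) and $\lambda\cdot x+1=0$ for type (ii). In both cases the vertex conserves lepton number. So do the purely ordinary vertices, and hence so does $D$. ∎

Counterterms have the same form as terms of the Lagrangian, so the lemma covers them too.

### 3.4 The $\ell$-loop neutrino mass

Let $g_v$ be the coupling of the vertex $v$ of $G$. Since $\gamma_G\neq0$, Lemma 4 in the appendix shows that the monomial $\prod_v g_v$ enters $\mathcal O_5$ with a finite non-zero coefficient. Together with Lemma 3, this proves Theorem 1(a).

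The flavour structure is also easy to obtain. Switch off all non-gauge interactions of the exotic fields except the $g_v$. For each vertex $w$, the lepton number (7) is now violated only by $g_w$, so a graph for $\mathcal O_5$ must contain every vertex of $G$. By (4), these vertices already give $W=2\ell+2$. Thus $G$ is the only $\ell$-loop graph, and

$$(m_\nu)_{\alpha\beta}\propto f_\alpha f'_\beta+f'_\alpha f_\beta , \tag{8}$$

where $f$ and $f'$ are the Yukawa couplings at $u_1$ and $u_2$.

A complex symmetric matrix of rank two can be written as $AA^T+BB^T$ for two vectors $A$ and $B$. It has the form (8) with $f=A+iB$ and $f'=A-iB$. Every pattern of mixing angles, phases and mass ratios with one massless neutrino can therefore be reproduced.

## 4. Compressible diagrams

We now prove Theorem 1(b). Shrinking a loop to a vertex is a familiar step [6, 7, 12]. What has to be shown is that the resulting diagram exists and does not vanish.

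Let $G$ be compressible, with representations and tensors such that $\gamma_G\ne0$. Apply the following operations for as long as possible.

1. Contract a connected set that contains a cycle and has $\Delta\le4$ to one vertex.
2. Merge a vertex with one or two legs into a neighbouring vertex, by contracting one line that joins them.

In both cases the tensor of the new vertex is defined by summing over the gauge indices of the contracted lines. It is gauge invariant, and the gauge factor is unchanged.

Every vertex keeps legs of total dimension at most four. For operation 1 this is the condition $\Delta\le4$. For operation 2 it holds because a one-leg vertex only removes a scalar leg, while the two legs of a two-leg vertex have the same spin. The diagram cannot collapse to a single vertex, since its external legs have dimension five.

Each operation removes lines, so the process ends. The result $G'$ is a tree or an incompressible diagram, with $\gamma_{G'}=\gamma_G\ne0$. It has fewer than $\ell$ loops, because operation 1 is used at least once and neither operation adds a loop.

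Give each line of $G'$ a new replica of the field it carried. Every vertex of $G'$ is then an allowed renormalisable term, where we write the Yukawa vertices with left-handed Weyl fields. By Lemma 4, $G'$ generates $\mathcal O_5$. ∎

The "special genuine" diagrams of [7, 8] are compressible. They evade lower orders either because a contraction of identical fields vanishes, or because a chiral fermion has no vector-like partner. Replicas remove exactly these two obstructions. Theorem 1(b) shows that, at any loop order, a compressible diagram can be genuine only through such restrictions on the number and chirality of its fields.

## 5. Higher dimensional operators

Closing an $H^\dagger H$ pair of $\mathcal O_{5+2n}$ lowers $n$ by one and adds a loop, and this cannot be forbidden [9]. As in [10, 11], a genuine model at order $(n,\ell)$ should have no contribution more important than these. In the next theorem we raise the dimension with a chain of multiplets of increasing isospin, a device used at tree level in [11, 15] and for $d=7$ at one loop in [10].

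**Theorem 2.** *Let $G$ be an incompressible $\ell$-loop diagram with a path $R$ from $u_1$ to $u_2$ that passes through the vertices of both Higgs legs. For every $n\ge0$ there is a model, with colourless new fields of integer electric charge, which generates $\mathcal O_{5+2n}$ at $\ell$ loops. In this model an $\ell'$-loop contribution to $\mathcal O_{5+2n'}$ requires*

$$\ell'\ge\ell\qquad\text{and}\qquad \ell'+n'\ge\ell+n . \tag{9}$$

Section 6 provides such a diagram for every $\ell\ge1$.

*Proof.* **Fields.** Put $k_1=\lfloor n/2\rfloor$ and $k_2=\lceil n/2\rceil$. The Higgs vertices divide $R$ into three segments, of which the middle one may be empty. Give their lines the isospins $k_1+\frac12$, $k_2$ and $k_2+\frac12$, in this order. All other lines are singlets. Use the hypercharges (5), with the two outer segments as $P_1$ and $P_2$.

Set $\Psi_0=L$ and add Dirac leptons $\Psi_1,\dots,\Psi_{2k_2}$. The field $\Psi_r$ has isospin $(r+1)/2$, with $Y=-1$ for odd $r$ and $Y=-1/2$ for even $r$. These fields are ordinary, so Lemmas 1–3 apply. In particular $\ell'\ge\ell$.

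By isospin, the only new Yukawa couplings among ordinary fields join $\Psi_r$ to $\Psi_{r+1}$ through a Higgs field. We call these *links* of level $r$. One line at $u_i$ is a singlet, so a type (ii) term at $u_i$ can contain only the lepton $\Psi_{2k_i}$.

**The operator is generated.** Replace the lepton leg at $u_i$ by the chain $L\to\Psi_1\to\dots\to\Psi_{2k_i}$, which absorbs $H^\dagger$ and $H$ alternately. This adds $k_1+k_2=n$ pairs of Higgs legs. The resulting graph is the only one with its monomial in the couplings and its external legs. Its amplitude is the integral of Lemma 4, times factors $1/M_{\Psi_r}$, times a group factor.

Take the neutral components of all external fields. Isospin flows along a single line from one neutrino to the other. Along it $T_3$ alternates between $\frac12$ and $1$, takes the values $\frac12,0,-\frac12$ on the segments of $R$, and then alternates between $-\frac12$ and $-1$. Up to non-zero normalisations, the group factor is one product of Clebsch–Gordan coefficients for the addition of spin $\frac12$. These never vanish between allowed states, so the amplitude is non-zero.

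**Counting vertices.** Let $D$ be an $\ell'$-loop graph for $\mathcal O_{5+2n'}$. By (4), it has $W=2(\ell'+n')+2$, and no vertex contributes negatively.

Cut all ordinary lines of $D$. At least one of the resulting pieces violates lepton number, and it contains exotic fields. By Lemma 3 it has at least $\ell$ loops. By Lemma 2 its fermion legs are leptons with $Y=-1/2$ or their conjugates. Their net lepton number is even and non-zero, so there are at least two of them, and hypercharge requires at least two Higgs legs. By (4), this piece contributes at least $2\ell+2$ to $W$.

Each link contributes one more unit. We count links with two charge assignments.

* For $0\le r<2k_1$, give charge $1$ to $e_R,\Psi_0,\dots,\Psi_r$ and zero to all other fields. Only links of level $r$ violate this charge, each by one unit. So $D$ contains at least two of them.
* For $2k_1\le r<2k_2$, give charge $1$ to $e_R,\Psi_0,\dots,\Psi_r$ and $-1$ to the remaining $\Psi$ fields. Give the exotic fields the charges of a unit flow along $R$ from $u_1$ to $u_2$. Type (i) terms conserve this charge because their sets contain neither $u_1$ nor $u_2$. Type (ii) terms conserve it because $\Psi_{2k_1}$ and $\Psi_{2k_2}$ have charges $+1$ and $-1$. Only links of level $r$ violate it, so $D$ contains at least one.

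There are thus at least $4k_1+2(k_2-k_1)=2n$ links. Hence $2(\ell'+n')+2\ge2\ell+2+2n$, which is (9). ∎

## 6. Example models

### 6.1 Ladder diagrams

Take a fermion path with $m=\ell+1$ vertices that ends in the two lepton legs, and a scalar path with $m$ vertices that ends in the two Higgs legs. Join them by $m$ scalar rungs, according to any permutation. The diagram has $\ell$ loops.

A set containing a cycle meets both paths, and each path gives it at least two legs. So it has $\Delta\ge3+2=5$. Every such ladder is therefore incompressible, and genuine by Theorem 1.

Two ladders are isomorphic exactly when they are related by reversing one or both paths. Reversing one path fixes no permutation, while reversing both fixes $2^{\lfloor m/2\rfloor}\lfloor m/2\rfloor!$ of them. The number of distinct ladders is thus

$$\tfrac14\left(m!+2^{\lfloor m/2\rfloor}\lfloor m/2\rfloor!\right)=1,\,2,\,8,\,32,\,192,\dots\qquad(\ell=1,2,3,4,5,\dots).$$

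In particular, the number of genuine diagrams grows at least factorially with $\ell$.

The untwisted ladder satisfies the hypothesis of Theorem 2, with $R$ made of the first rung, the scalar path and the last rung. For $d=5$ its fields are the following.

| Field | Type | $SU(2)_L$ | $Y$ |
|---|---|---|---|
| $F_i$, $1\le i\le\ell$ | Dirac fermion | $\mathbf 1$ | $\alpha_i$ |
| $\sigma_i$, $1\le i\le\ell$ | scalar | $\mathbf 1$ | $\alpha_i$ |
| $\phi_i$, $1\le i<\ell$ | scalar | $\mathbf 1$ | $\alpha_{i+1}-\alpha_i$ |
| $\eta$ | scalar | $\mathbf 2$ | $\frac12+\alpha_1$ |
| $\eta'$ | scalar | $\mathbf 2$ | $\frac12-\alpha_\ell$ |

Taking the scalar lines as the spanning tree, (5) gives $\alpha_i=3\cdot5^{i-1}$. With left-handed Weyl fields $F_i,\bar F_i$, the vertices are

$$
\begin{aligned}
\mathcal L\supset{}& f_\beta(L_\beta\cdot\eta)\bar F_1+f'_\beta(L_\beta\cdot\eta')F_\ell+\mu_0(\eta^\dagger H)\sigma_1+\mu_\ell(\eta'^\dagger H)\sigma_\ell^\dagger\\
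&+\sum_{i=1}^{\ell-1}\left(g_i\,F_i\bar F_{i+1}\phi_i+\mu_i\,\sigma_i^\dagger\sigma_{i+1}\phi_i^\dagger\right)+\text{h.c.}
\end{aligned}
$$

### 6.2 Smaller charges

The hypercharges (5) are explicit but large. Their size is used only in Lemma 1, so the lower orders are also absent for each of the following choices.

**Polynomial integer charges.** By (4), $G$ has $I\le3\ell+1$ internal lines. There are fewer than $K=\binom{2I+4}{4}$ non-zero vectors with $\|x\|\le4$. Put $c_0=\sum_j\beta_jC_j$ with $\beta_j\in\{1,\dots,K\}$. Each $x$ that is not orthogonal to all circulations has $x\cdot c_0=0$ for at most $K^{\ell-1}$ choices of $\beta$. Some choice therefore avoids all of them, and it has $|Y|=O(\ell^5)$.

**Small fractional charges.** With $c_0$ as in (5), take $c=c_0/(6\cdot5^\ell)$. An unwanted term has $0<|x\cdot c|<1/6$, while all other contributions to its hypercharge are multiples of $1/6$. All exotic fields then have $|Y|<13/24$ at every loop order, with no imposed symmetry.

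**A discrete symmetry.** Take $c=0$ and impose an exact $Z_{5^\ell}$ with charges $c_0$. Such a model is not genuine in the strict sense, but every exotic multiplet has a neutral component. This extends constructions of the kind found in [12] to every incompressible diagram.

## 7. Summary

We have proved that incompressible diagrams for the Weinberg operator are genuine at every loop order. They are exactly the diagrams whose genuineness survives the addition of replicas. At three loops this establishes the assumption behind the 228 normal genuine diagrams of [7, 8]. At higher orders it reduces the classification to the test $\Delta(S)>4$ on subgraphs with loops. The same method gives genuine models for all $\ell\geq1$ and all $d=5+2n$.

These results concern the order at which neutrino masses arise, and do not establish phenomenological viability. Beyond three loops the mass tends to be too small [12]. Our models without an imposed symmetry also have an accidental $U(1)^\ell$, by Lemma 1, and those of Theorem 1 contain stable charged particles. The conditions for avoiding such relics have been worked out at one loop in [16]. We have not extended them to all orders, enumerated the special genuine diagrams beyond three loops, or considered new vector bosons.

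## Appendix: Loop integrals

**Lemma 4.** *Let $G$ be a tree or an incompressible diagram with $\gamma_G\ne0$. Suppose that each line carries its own massive complex scalar or Dirac multiplet, distinct from the SM fields. Write each Yukawa vertex with left-handed Weyl fields only. Then the monomial $\prod_vg_v$ enters the coefficient of $\mathcal O_5$ with a finite non-zero factor.*

*Proof.* Consider a graph that contains each vertex of $G$ once and no other vertex. The four SM fields in these vertices must be the external legs. Each new field occurs at just the two ends of its line, so there is only one way to contract it. The graph is therefore $G$, and no other graph can cancel it.

With the chosen chiralities every fermion propagator is of the mass type, $\epsilon_{ab}M_e/(k_e^2+M_e^2)$ in Euclidean space. The open fermion line gives the Lorentz scalar $LL$, and each closed one gives a factor $\pm2$. At zero external momenta the coefficient is a non-zero constant times

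$$\gamma_G\prod_{\text{fermion lines}}M_e\;\int\prod_{j=1}^{\ell}\frac{d^4k_j}{(2\pi)^4}\;\prod_e\frac1{k_e^2+M_e^2},\qquad k_e=\sum_j(C_j)_e\,k_j . \tag{10}$$

The integrand is strictly positive and has no infrared singularity. For a tree there is no integration.

By the power counting theorem [17], a massive Euclidean integral converges absolutely if every one-particle irreducible subgraph with loops has negative degree of divergence. Let such a subgraph have $h$ loops, $I_s$ scalar lines, $I_f$ fermion lines and $V$ vertices, of which $V_3$ are cubic scalar vertices. Let its legs have total dimension $\Delta'$. Adding the dimensions of the vertices gives $2I_s+3I_f+\Delta'=4V-V_3$. With $h=I_s+I_f-V+1$, its degree of divergence in (10) is

$$4h-2I_s-2I_f=4-\Delta'-V_3-I_f .$$

Its vertex set $S$ is connected and contains a cycle, so $\Delta'\ge\Delta(S)>4$. The degree is therefore negative, and the integral is finite and positive. ∎
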